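\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem*{teo*}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\homeo}{\mathrm{Homeo}_0(\T^2)}
\newcommand{\diff}{\mathrm{Diff}^1_{\omega}(\T^2)}
\newcommand{\eps}{\varepsilon}
\newcommand{\sy}{\mathfrak{s}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Rotation sets of $C^1$-generic area-preserving maps]{Rational polygons as rotation sets of $C^1$-generic area-preserving diffeomorphisms of the two torus}
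\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for a $C^1$-open and dense set of area-preserving diffeomorphisms of $\T^2$ homotopic to the identity, the rotation set is a rational polygon with non-empty interior and does not change under $C^0$-small perturbations. The same holds among Hamiltonian diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction.}

The rotation number of a circle diffeomorphism is rational and locally constant on an open and dense set, in every regularity. On the torus $\T^2=\R^2/\Z^2$ the corresponding invariant is a set. Let $\homeo$ be the space of homeomorphisms homotopic to the identity, and let $F$ be a lift of $f\in\homeo$. Its rotation set is
$$\rho(F)=\Big\{\lim_i\frac{F^{n_i}(x_i)-x_i}{n_i}\ :\ x_i\in\R^2,\ n_i\to+\infty\Big\}.$$
M. Misiurewicz and K. Ziemian \cite{MZ} proved that it is compact and convex. We call it a \emph{rational polygon} if it is the convex hull of finitely many points of $\Q^2$. We call it \emph{stable} if $\rho(G)=\rho(F)$ for every lift $G$ of an element of $\homeo$ which is uniformly close enough to $F$.

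Rotation sets can have infinitely many extremal points \cite{Kw,BCH}. About the typical case, the following is known.

\begin{itemize}
\item A. Passeggi \cite{Pa} proved that the rotation set is a rational polygon on a $C^0$-open and dense subset of $\homeo$, and for every axiom A diffeomorphism in $\homeo$.
\item P.-A. Guih\'eneuf and A. Koropecki \cite{GK} obtained the $C^0$ result among area-preserving homeomorphisms, and showed that stable rotation sets are rational polygons.
\item A rotation set with an irrational extremal point can be changed by a small perturbation, both in the $C^0$ topology (S. Addas-Zanata \cite{AZ}) and in the $C^1$ topology (Guih\'eneuf \cite{Gu}).
\item K. Shinohara \cite{Sh} has announced a proof, not yet fully verified, of the $C^1$-density of axiom A on surfaces. Combined with \cite{Pa}, it would give rational polygons on a $C^1$-open and dense set of diffeomorphisms.
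\end{itemize}

The last approach is not available for area-preserving maps. An area-preserving axiom A diffeomorphism of $\T^2$ is Anosov, hence not homotopic to the identity. In this work we settle the area-preserving case in the $C^1$ topology. Let $\diff$ be the space of area-preserving $C^1$ diffeomorphisms homotopic to the identity, with the $C^1$ topology.

\begin{teo*}
There is an open and dense set $\mathcal D\subset\diff$ such that for every $f\in\mathcal D$ the rotation set $\rho(F)$ is stable and is a rational polygon with non-empty interior.
\end{teo*}

The perturbation need not change the mean rotation vector $\bar\rho(F)=\int_{\T^2}(F(x)-x)\,dx$.

\begin{teo*}
Every $f\in\diff$ is a $C^1$-limit of $C^\infty$ elements of $\mathcal D$ with the same mean rotation vector. In particular the previous theorem also holds among Hamiltonian diffeomorphisms, that is, those having a lift with $\bar\rho=0$.
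\end{teo*}

Both statements are proved as Theorem \ref{main}. The second is false in the $C^r$ topology for large $r$ (Remark \ref{kam}). We do not decide whether the first holds for $r>1$, and we prove no density statement outside the area-preserving class.

The idea is the following. If pseudo-orbits can travel faster than orbits in some direction, we look at the fastest ones (Section \ref{chains}). We then approximate $f$ by a piecewise smooth homeomorphism which is uniformly hyperbolic wherever these pseudo-orbits go, at the price of folds along finitely many curves (Section \ref{model}). A fastest pseudo-orbit admits no shortcut, and in the plane this forces the limit set of such pseudo-orbits to have very small entropy (Section \ref{symbolic}). A last perturbation moves this thin set off the folds. The fastest pseudo-orbits are then shadowed by orbits, so they are not faster after all (Section \ref{theset}).

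Several ingredients have precedents. Piecewise smooth hyperbolic models, made by inserting small shears between expanding blocks, appear in the outline \cite{Sh}. So does the step of moving an invariant set off the singular curves. There the invariant set is thin because orbits escape from a chain class or fall into sinks, which cannot happen here, and we use no statement of \cite{Sh}. Spreading a large derivative along a tower is a technique of \cite{BCW}. Our use of continua follows \cite{Ka}, and our optimal chains are modelled on the minimizers of Aubry--Mather theory.

\section{Pseudo-orbits and rotation set.}\label{chains}

We denote by $\mathcal H$ the set of area-preserving elements of $\homeo$. Smooth means $C^\infty$. Capital letters denote lifts, and nearby maps are given nearby lifts. On $\mathcal H$ the vector $\bar\rho(F)$ belongs to $\rho(F)$, is additive under composition, and vanishes for maps supported in a disk.

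\subsection{Locked maps.}

An \emph{$\eps$-chain} of length $\ell$ for $G$ is a sequence $x_0,\dots,x_\ell\in\R^2$ with $|x_{k+1}-G(x_k)|\le\eps$. For a unit vector $\theta$ put
$$h(G,\theta)=\max_{v\in\rho(G)}\theta\cdot v,\qquad h_\eps(G,\theta)=\limsup_{\ell\to\infty}\frac1\ell\max\,\theta\cdot(x_\ell-x_0),$$
where the last maximum is over the $\eps$-chains of length $\ell$. Then $h=h_0\le h_\eps$. We say that $g$ is \emph{locked} if there is $\eps>0$ with $h_\eps(G,\theta)=h(G,\theta)$ for all $\theta$. This property is invariant under conjugacy in $\homeo$. The next lemma is essentially contained in \cite{GK}.

\begin{lema}\label{polygon}
If $g$ is locked with constant $\eps$, then $\rho(G)$ is a rational polygon, and $\rho(G')\subset\rho(G)$ whenever $|G'-G|\le\eps$.
\end{lema}

\begin{proof}
Orbits of $G'$ are $\eps$-chains for $G$, which gives the second claim. Take a $\Z^2$-invariant grid so fine that the centers of any sequence of closed squares $Q_k$ with $G(Q_k)\cap Q_{k+1}\neq\emptyset$ form an $\eps$-chain. Modulo $\Z^2$ these sequences are the walks in a finite graph. Let $P$ be the rational polygon spanned by the mean displacements of its simple cycles. A walk splits into simple cycles and a bounded remainder, so $\rho(G)\subset P$. Repeating a cycle gives an $\eps$-chain, so $P\subset\rho(G)$.
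\end{proof}

Let $\mathcal D$ be the set of $f\in\diff$ whose rotation set is a stable rational polygon. It is open by definition. For $f\in\mathcal D$ and small $v$ we have $\bar\rho(F)+v\in\rho(F+v)=\rho(F)$, so the polygon has non-empty interior. Thus only density has to be proved, and the next lemma allows us to work with Lipschitz maps.

\begin{lema}\label{smoothing}
Let $f\in\diff$ be smooth and let $\varphi\in\mathcal H$ satisfy $|\Phi-\id|\le\eta$ and $\Lip(\Phi-\id)\le\eta\le1/10$. If $f\circ\varphi$ is locked, there is a smooth $\psi\in\diff$ with $f\circ\psi\in\mathcal D$, $\bar\rho(\Psi)=\bar\rho(\Phi)$ and $\|\Psi-\id\|_{C^1}=O(\eta)$, with an absolute implied constant.
\end{lema}

\begin{proof}
Write $(X,Y)=\Phi(x,y)$ and use $(x,Y)$ as coordinates. The form $(y-Y)\,dx+(X-x)\,dY$ is periodic and has $O(\eta)$-Lipschitz coefficients. It is closed because $\varphi$ preserves area. Its mollifications have the same properties, and so define smooth area-preserving diffeomorphisms $\psi$ which are $O(\eta)$-close to the identity in the $C^1$ sense and converge uniformly to $\varphi$. Translations tending to zero restore the mean rotation vector.

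Let $g=f\circ\varphi$ and $P=\rho(G)$. By a theorem of J. Franks \cite{Fr}, every rational extremal point of a rotation set is realized by a periodic orbit. Fix one such orbit of $g$ for each vertex of $P$. If $\psi$ is uniformly close to $\varphi$, a $C^1$-small area-preserving correction supported in small disks makes these orbits into orbits of $f\circ\psi$. A second such correction makes them non-degenerate. They then have non-zero index, so every homeomorphism close to $f\circ\psi$ has a rotation set containing $P$. Lemma \ref{polygon} gives the other inclusion.
\end{proof}

\subsection{Optimal chains.}

A \emph{system} is a quadruple $\sy=(G,\eps,\theta,a)$ with
$$h(G,\theta)<a<h_\eps(G,\theta).$$
If $g$ is not locked, it has a system for every $\eps>0$. The \emph{score} of an $\eps$-chain is $\theta\cdot(x_\ell-x_0)-a\ell$. A chain is \emph{optimal} if no $\eps$-chain of the same or smaller length has a larger score. Scores are unbounded above, so there are arbitrarily long optimal chains. Every initial or final segment of an optimal chain has non-negative score.

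Let $\Omega(\sy)\subset\T^2$ be the set of limits of projections of points $x_i$ of optimal chains, as $i\to\infty$ and $\ell-i\to\infty$. This set is compact, and each of its points lies on a bi-infinite $\eps$-pseudo-orbit contained in it. For each neighborhood of $\Omega(\sy)$ there is $T$ such that every optimal chain projects into that neighborhood for $T\le i\le\ell-T$.

To an optimal chain we associate the half-planes
$$H^-=\{z:\theta\cdot z\le\theta\cdot x_0+b\},\qquad H^+=\{z:\theta\cdot z\ge\theta\cdot x_\ell-b\},$$
where $b=(a-h(G,\theta))/3$.

\begin{lema}[No shortcuts]\label{shortcut}
Let $m\geq1$ and $p\in\Z^2$ with $p/m\in\rho(G)$. Then no $\eps$-chain of length $\ell-m$ goes from $H^-$ to $H^+-p$.
\end{lema}

\begin{proof}
Its score would exceed that of the optimal chain by at least $am-\theta\cdot p-2b\ge b$.
\end{proof}

\subsection{Elliptic points.}

Elliptic points of small period obstruct the construction of the next section, so we keep optimal chains away from them. We say that a periodic point $e$ of a diffeomorphism $f$ is \emph{shielded} if some map $\Theta=F^m-p$ fixes a lift $\tilde e$ and the following hold.
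\begin{itemize}
\item The point $\tilde e$ has arbitrarily small $\Theta$-invariant open neighborhoods.
\item There is a finite set of saddle fixed points of $\Theta$, with positive eigenvalues, each of whose unstable branches crosses each of their stable branches transversally.
\item The invariant manifolds of these saddles contain a Jordan curve $\Gamma$ whose inside contains $\tilde e$ and meets every branch.
\end{itemize}
This is the classical picture near an elliptic point (compare \cite{Ze1}).

\begin{lema}\label{prepare}
Let $n\ge1$. Every $f\in\diff$ is a $C^1$-limit of smooth elements of $\diff$, with the same mean rotation vector, which have finitely many points of period at most $n$, each hyperbolic or shielded.
\end{lema}

\begin{proof}
By \cite{Ze2} and a small translation we may take $f$ smooth. All further perturbations are supported in disks. By \cite{Ro} we may assume that the points of period at most $n$ are hyperbolic, or elliptic with irrational angle. They are then finite in number, and $C^1$-small perturbations create no others.

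Let $e$ be one of the elliptic points. After a $C^1$-small perturbation, the return map on a small disk around $e$ is a rotation of large finite order $q$ in linear area-preserving coordinates. Let $(I,\alpha)$ be action-angle coordinates. Take a Hamiltonian which is invariant under this rotation, supported in an annulus, and equal to $(I-I_0)^2+\beta\cos q\alpha$ near the circle $I=I_0$, with $\beta$ small. Compose the return map with its flow for a short time. This creates $q$ saddles, permuted cyclically, and consecutive ones are joined by an outer and an inner separatrix.

Two local perturbations split the two orbits of separatrices with transverse intersections. By the inclination lemma, every unstable branch now crosses every stable branch. The broken outer separatrices give $\Gamma$. Each branch crosses $\Gamma$ transversally near a saddle, so it meets the inside of $\Gamma$.
\end{proof}

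\begin{prop}\label{elliptic}
If $e$ is shielded for $f$, there are $\eps_0>0$ and a neighborhood of $e$ which is disjoint from $\Omega(\sy)$ for every system with $|G-F|\le\eps_0$ and $\eps\le\eps_0$.
\end{prop}

\begin{proof}
Otherwise there are systems $(G_n,\eps_n,\theta_n,a_n)$ with $G_n\to F$ and $\eps_n\to0$, and optimal chains $x^n$ of length $\ell_n$ with $x^n_{i_n}\to\tilde e$. Put $h_n=h(G_n,\theta_n)$. We may choose the chains so that $i_n(a_n-h_n)$ and $(\ell_n-i_n)(a_n-h_n)$ tend to infinity. The saddles have non-zero index, so $p/m\in\rho(G_n)$ for large $n$. Put $\Theta_n=G_n^m-p$.

Let $A^n_k$ be the set of $z$ such that, for some $l\le k$, an $\eps_n$-chain of length $i_n+lm$ goes from $H^-$ to $z+lp$. Let $B^n_k$ be the set of $z$ such that, for some $l\ge k$, an $\eps_n$-chain of length $\ell_n-i_n-lm$ goes from $z+lp$ to $H^+$. These sets are closed and all their components are unbounded. They satisfy $\Theta_n(A^n_k)\subset A^n_{k+1}$ and $\Theta_n^{-1}(B^n_k)\subset B^n_{k-1}$. By Lemma \ref{shortcut},
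\begin{equation}\label{AB}
A^n_k\cap B^n_{k'}=\emptyset\quad\text{for }k<k'.
\end{equation}

Choose a compact set $Z$ inside $\Gamma$ whose interior contains $\tilde e$ and meets every branch. By a tail of a branch we mean the complement of a compact initial arc. By the inclination lemma, $\inte Z$ meets every tail. Let $k_n$ be the least $k$ for which $A^n_k$ meets $Z$, and $k'_n$ the greatest $k$ for which $B^n_k$ meets $Z$. For fixed $k$ the point $x^n_{i_n+km}-kp$ lies in $A^n_k\cap B^n_k$ and tends to $\tilde e$. Hence $k_n\to-\infty$ and $k'_n\to+\infty$.

Pass to a subsequence along which $A^n_{k_n}\to A$ and $A^n_{k_n-1}\to A'$ in the Hausdorff topology of $\R^2\cup\{\infty\}$. Then $A'\cap\inte Z=\emptyset$. We claim that $\Theta^{-1}(A)\subset A'\subset A$. If $z\in A^n_{k_n}$ comes from a chain of length at least $m$, removing the last $m$ steps gives a point of $A^n_{k_n-1}$ close to $\Theta^{-1}(z)$. If it comes from a shorter chain, then
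$$\theta_n\cdot z\le\theta_n\cdot x^n_0+i_nh_n+O(1)\le\theta_n\cdot x^n_{i_n}-i_n(a_n-h_n)+O(1),$$
so such points escape to infinity. This proves the claim.

The continuum $A$ joins $Z$ to $\infty$, so it meets $\Gamma$. It is closed and backward invariant, so it contains a point $y$ of $W^s(s)$ for one of the saddles $s$. Let $I$ be the maximal interval of $W^s(s)$ which contains $y$ and lies in $A$. It contains no tail, because $A'$ contains none. So $I$ is compact.

Take a box $[-1,1]^2$ around $s$ in which $\Theta$ is topologically conjugate to $(u,v)\mapsto(2u,v/2)$. Fix $j$ such that $\Theta^j(I)$ lies in $\{0\}\times(-1,1)$, and take $y_n\in A^n_{k_n}$ tending to $y$. Let $E_n$ be the component of $\Theta_n^j(y_n)$ in the intersection of $\Theta_n^j(A^n_{k_n})$ with the box. Along a subsequence, $E_n$ converges to a continuum in $\Theta^j(A)$ which joins $\Theta^j(y)$ to the boundary of the box. By the maximality of $I$, this continuum is not contained in $\{u=0\}$. So for each large $t$, and for $n$ large, $E_n$ contains a continuum in $\{|u|\le2^{-t}\}$ joining $\Theta^j_n(y_n)$ to $\{|u|=2^{-t}\}$. Its image under $\Theta_n^t$ is as close as we wish to a local unstable branch.

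Iterating further, we find $T$ such that, for large $n$, the set $A^n_{k_n+T}$ contains a continuum which follows an initial arc of an unstable branch. The length of the arc and the accuracy can be prescribed. In the same way $B^n_{k'_n-T}$ contains a continuum which follows a long initial arc of a stable branch. The two arcs cross transversally, so the two continua meet. This contradicts \eqref{AB}.
\end{proof}

\section{Piecewise hyperbolic approximation.}\label{model}

We call $g\in\mathcal H$ \emph{piecewise smooth} if it comes with the following data:
\begin{itemize}
\item a finite cover of $\T^2$ by compact \emph{pieces} $P_\alpha$;
\item smooth area-preserving \emph{branches} $g_\alpha$, defined near $P_\alpha$ and equal to $g$ on $P_\alpha$;
\item a finite union $\Sigma$ of compact smooth arcs, outside which each point lies in only one piece.
\end{itemize}
This class is closed under composition. An \emph{itinerary} of a sequence $(x_k)$ is a word $(w_k)$ with $x_k\in P_{w_k}$. We say that $g$ is \emph{hyperbolic on} a compact set $X$ if there are $c>0$ and $\mu>1$ such that
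$$\|Dg_{w_{k-1}}(x_{k-1})\cdots Dg_{w_0}(x_0)\|\ge c\mu^k\qquad(k\ge1)$$
for every full orbit $(x_k)$ contained in $X$ and each of its itineraries.

\begin{teo}\label{hyp}
For every $\eta\in(0,1/10]$ there is $n=n(\eta)$ with the following property. Let $f\in\diff$ be smooth, and let $X$ be a compact invariant set whose points of period at most $n$ are hyperbolic. Then there is a piecewise smooth $S$, arbitrarily $C^0$-close to the identity, such that:
\begin{itemize}
\item[(1)] $f\circ S$ is hyperbolic on $X$;
\item[(2)] for every smooth $f'\in\diff$ close enough to $f$, the map $f'\circ S$ is conjugate in $\mathcal H$ to a map $f'\circ\varphi$ with $|\Phi-\id|\le\eta$, $\Lip(\Phi-\id)\le\eta$ and $\bar\rho(\Phi)=0$.
\end{itemize}
\end{teo}

We will use the topological towers of C. Bonatti and S. Crovisier (\cite[Th\'eor\`eme 3.1]{BC} and its corollary; see also \cite[Theorem 3.7]{BCW}).

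\begin{teo}\label{tower}
There is an absolute constant $\kappa_0$ with the following property. Let $X$ be a compact invariant set of a diffeomorphism $f$ of $\T^2$, whose points of period at most $\kappa_0N$ are hyperbolic. Then there are an open set $U$ with arbitrarily small components and a compact set $D\subset U$ such that $\overline U,f(\overline U),\dots,f^N(\overline U)$ are pairwise disjoint, and every orbit in $X$, except those of period at most $N$, meets $\inte D$.
\end{teo}

\subsection{Kicks.}

A \emph{kick} is a family of piecewise smooth maps, indexed by small $\delta>0$, which are supported in a fixed compact set, move points by $O(\delta)$, and have bounded branch derivatives. Its \emph{matrices at $y$} are the limits, as $\delta\to0$, of branch derivatives at points which lie in the corresponding pieces and tend to $y$. The matrices of a composition at $y$ are products of matrices of the factors at $y$. For a unit vector $e$ put $N_eu=\det(e,u)e$.

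\begin{lema}\label{kicks}
Let $t>0$.
\begin{itemize}
\item[(a)] Let $C$ be a compact subset of a small open square $V$, and let $e$ be a unit vector. There is a kick supported in $V$ whose matrices belong to $\{I,I\pm tN_e\}$ and differ from $I$ on $C$.
\item[(b)] Every small round annulus supports a kick whose matrices at $y$ belong to $\{I,I\pm tN_{e(y)}\}$ and differ from $I$ in the interior. Here $e(y)$ is tangent to the concentric circles. For each $k$, this kick is the $k$-th power of the same kick with parameter $t/k$.
\end{itemize}
\end{lema}

\begin{proof}
(a) Take $e$ vertical. Let $\Psi$ be the $C^1$ function supported in $[-1,1]$ with $\Psi''=-1$ for $|x|<1/2$ and $\Psi''=1$ for $1/2<|x|<1$. Let $0\le\chi\le1$ be smooth, supported in $V$ and equal to $1$ near $C$. Put
$$w_j(Y)=\delta\chi(2j\delta,Y),\qquad H(x,Y)=t\sum_jw_j(Y)^2\,\Psi\Big(\frac{x-2j\delta}{w_j(Y)}\Big),$$
a term being zero where $w_j=0$. The function $H$ is $C^1$. Between the curves $x=2j\delta\pm w_j$ and $x=2j\delta\pm w_j/2$ it is a quadratic form in $x-2j\delta$ and $w_j$. Hence $H_{xx}\in\{0,\pm t\}$, with $H_{xx}\ne0$ near $C$, and the other first and second derivatives are $O(\delta)$. The equations $y=Y-H_x(x,Y)$ and $X=x-H_Y(x,Y)$ define the required area-preserving map $(x,y)\mapsto(X,Y)$.

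(b) In polar coordinates take $(r,\alpha)\mapsto(r,\alpha+t\,z_\delta(r)/r)$, where $z_\delta$ is piecewise linear with slopes $\pm1$, is bounded by $\delta$, and vanishes at the two boundary radii.
\end{proof}

Let $\mathcal Q$ be the compact set of seminorms $u\mapsto|Au|$, where $A$ is a matrix with $\|A\|=1$. For $R\in SL(2,\R)$ put $q_R(u)=|Ru|/\|R\|$. If $\|R\|>1$, let $u(R)$ be a unit vector along the major axis of the image of the unit circle.

\begin{lema}\label{separation}
For all $m\geq 1$ and $\eta>0$ there is $c(m,\eta)>0$ with the following property. Let $C$ be a compact subset of an open set $V$. Let $\Pi\subset C\times\mathcal Q\times\mathbb S^1$ be closed, with at most $m$ elements over each point of $C$. Then there is a kick supported in $V$, with at most $3^4$ matrices at each point, all within $\eta$ of $I$, such that
$$q(Ku)\ge c(m,\eta)$$
for every $(y,q,u)\in\Pi$ and every matrix $K$ at $y$.
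\end{lema}

\begin{proof}
First consider a list of $m'$ pairs $(q,u)$ and a number $t_0>0$. Choose $e$ parallel to none of the vectors $u$ and in the kernel of none of the seminorms $q$. Each function $t\mapsto q(u+tN_eu)$ has at most one zero. So some $t\in(0,t_0]$ makes all the numbers $q(u\pm tN_eu)$ positive. By compactness, $e$ and $t$ can be chosen so that these numbers have a positive lower bound depending only on $m'$ and $t_0$.

Take a fine square grid, colored with four colors so that slightly enlarged squares of the same color are disjoint. Keep the squares which meet $C$. Since $\Pi$ is closed, if the grid is fine enough each square has a list of at most $m$ pairs which approximates all the pairs of $\Pi$ over that square, with any prescribed accuracy.

Treat the colors in order. On each square put a kick from Lemma \ref{kicks}(a), supported in the enlarged square and non-trivial on the square itself. Choose it by the first paragraph for the pairs $(q,K_0u/|K_0u|)$. Here $(q,u)$ runs through the list of the square, and $K_0$ runs through the at most $3^8$ products of matrices coming from neighbors of earlier colors. For each color take $t_0$ much smaller than $\eta$ and than the lower bounds already obtained, so that those bounds are at most halved. All these numbers depend only on $m$ and $\eta$. The accuracy of the lists is chosen last.
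\end{proof}

\subsection{Proof of Theorem \ref{hyp}.}\

\smallskip
\emph{Step 1: constants.} Let $m_0$ be the absolute constant of Step 4. Put $\eta_1=\eta/10$. Choose successively $c_i\le c(m_0,\eta_i)$ and $\eta_{i+1}\le\eta_i/2$, for $i\le10$, so that $1>c_1>c_2>\cdots$ and $\eta_{i+1}$ is very small compared with $c_i^3$. Take $\Lambda$ very large compared with $c_{10}^{-2}$. Choose $\kappa_1<\dots<\kappa_{100}$ with
$$\kappa_i\ge6\Lambda^2\prod_{l<i}(1+\kappa_l).$$
Finally choose an integer $n_1\ge18\Lambda^2\kappa_{100}/\eta$, and put $N=100n_1+1$ and $n=\kappa_0N$. All these numbers depend only on $\eta$.

\smallskip
\emph{Step 2: the tower.} Take $U$ and $D$ from Theorem \ref{tower}, and keep the finitely many components of $U$ which meet $D$. The components may be taken so small that each is of one of two types:
\begin{itemize}
\item[(I)] for some $1\le k\le N$, $\|Df^k\|\ge2\Lambda$ on the whole component;
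\item[(II)] $\|Df^i\|\le3\Lambda$ on the whole component for all $i\le N$. In this case put $k=N$.
\end{itemize}
Let $\tau$ be the injective map on $U$ which equals $f^k$ on each component.

Enlarge $D$ to a compact surface with smooth boundary inside $U$. By multijet transversality we may assume that no orbit contains three distinct points of $\partial D$, since this imposes four conditions on three parameters.

The only full orbits in $X\setminus\inte D$ are finitely many periodic saddles, and they are disjoint from $\overline U$. By compactness, pseudo-orbit segments of $f$ in $X\setminus\inte D$ with small enough jumps have the following two properties.
\begin{itemize}
\item[(a)] Apart from a bounded number of steps at each end, they stay in a given small neighborhood of one of these saddle orbits.
\item[(b)] They visit a small enough compact neighborhood $Q_0\subset U$ of $D$ at most four times (twice at each end).
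\end{itemize}
Fix compact sets $Q_0\supset Q_1\supset\dots\supset Q_6=D$, each in the interior of the previous one.

\smallskip
\emph{Step 3: large blocks.} In the components of type (II), cover $Q_1$ by squares of a fine grid of side $s$. Put each square in the interior of a round annulus contained in $\inte Q_0$, with radii $s$ and $4s$. Color the annuli with $100$ colors, so that annuli of the same color are disjoint. On those of color $i$ use Lemma \ref{kicks}(b) with $t=\kappa_i$. Let $S^0$ be the composition of these kicks in the order of the colors.

By the choice of the $\kappa_i$, the matrices of $S^0$ have norm at least $6\Lambda^2$ on the part of $Q_1$ of type (II). So in both types, every matrix $B$ of $\tau\circ S^0$ at a point of $Q_1$ satisfies $\|B\|\ge2\Lambda$.

\smallskip
\emph{Step 4: small kicks.} For $j=1,\dots,5$ we construct kicks $J_j$ supported in $\inte Q_j$ and $K_j$ supported in $\tau(\inte Q_j)$. We then put
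$$S=\tau^{-1}\circ K_5\circ\dots\circ K_1\circ\tau\circ S^0\circ J_5\circ\dots\circ J_1$$
on $U$, $S=\id$ elsewhere, and $g=f\circ S$. We use the same letters for branch derivatives. Thus at a visit to $U$ the derivative of $g^k$ is $KBJ$, where $K=K_5\cdots K_1$ and $J=J_5\cdots J_1$.

Suppose the kicks of index less than $j$ are built. For small $\delta$ they already determine $g$ outside $Q_j$. A \emph{$j$-passage} is an orbit segment $y_0,\dots,y_\ell$ in $X$, together with an itinerary, such that $y_0,\dots,y_{\ell-1}\notin Q_j$. We denote its derivative by $R$. The passage \emph{leaves} $z\in Q_{j+1}$ if $|y_0-\tau(z)|\le\sqrt\delta$. It \emph{reaches} $z'\in Q_{j+1}$ if $y_\ell=z'$. It is \emph{long} if $\ell\ge1/\delta$. We only consider passages which are long, or which leave one point and reach another.

Let $\delta\to0$, and consider passages leaving points which tend to $z$. There are two cases.
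\begin{itemize}
\item The forward $f$-orbit of $\tau(z)$ enters $\inte Q_j$. Then $\ell$ is eventually its first entrance time. By (b), the number of possible limits of $R$ is bounded by an absolute constant.
\item It never enters $\inte Q_j$. Then $\ell\to\infty$. By (a), $R=R''R_0R'$, where $R'$ and $R''$ are bounded and $R_0$ is the derivative of $f$ along an increasingly long stay near a saddle orbit. Hence $\|R\|\to\infty$. Every limit of $q_R$ has the form $|\det(v,\cdot)|$, where $v$ is a unit vector along a pull-back of the stable direction. By (b), the number of these limits is again bounded by an absolute constant.
\end{itemize}
The same holds backwards for passages reaching points which tend to $z'$. Either $z'$ determines the limit $z$ of the points left, and $R$ has boundedly many limits, or $\|R\|\to\infty$ and $u(R)$ has boundedly many limits.

To define $K_j$, apply Lemma \ref{separation} on $\tau(Q_{j+1})$ with size $\eta_{2j-1}$. Over $\tau(z)$ we take the pairs $(q,u)$ in which $q$ is a limit of $q_R$ as above, and $u$ points along $K_{j-1}\cdots K_1u(B)$ for some matrices at $z$ and $\tau(z)$.

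Call \emph{incoming direction} of a passage the direction of $RK_j\cdots K_1u(B)$ if the passage leaves a point $z$, the branch derivatives being taken within $\sqrt\delta$ of $z$ and $\tau(z)$. For a long passage, the direction of $u(R)$ is also called incoming. When $\|R\|\to\infty$ the two kinds have the same limits, because the choice of $K_j$ bounds $q_R(K_j\cdots K_1u(B))$ from below. So at each $z'$ there are boundedly many limits $v$ of incoming directions.

To define $J_j$, apply Lemma \ref{separation} on $Q_{j+1}$ with size $\eta_{2j}$. Over $z'$ we take the pairs $(q_{B'},u)$ in which $u$ points along $J'_{j-1}\cdots J'_1v$. Primes denote matrices at $z'$.

In both applications $\Pi$ is closed, being a set of limits, and its fibers are bounded by an absolute constant $m_0$. By compactness, for small $\delta$ the actual branch derivatives satisfy
\begin{equation}\label{margins}
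q_R(u_0)\ge c_{2j-1}/2,\qquad q_{B'}(v_0)\ge c_{2j}/2 .
\end{equation}
The first inequality concerns passages which leave a point, and $u_0$ is the unit vector along $K_j\cdots K_1u(B)$. The second concerns passages which reach a point, and $v_0$ is the unit vector along the image of an incoming direction under $J'_j\cdots J'_1$.

\smallskip
\emph{Step 5: hyperbolicity.} Fix a small $\delta$ and a full $g$-orbit in $X$ with an itinerary. Its visits to $D$ cut it into gaps, which may be infinite. By (b), for each gap there is $j\in\{1,\dots,5\}$ such that the gap misses $Q_j\setminus Q_{j+1}$. Mark the visits of this gap to $Q_{j+1}$, and mark all the visits to $D$. Between two consecutive marked visits the derivative is $RKBJ$, where $\|B\|\ge\Lambda$ and $R$ belongs to a $j$-passage.

Put $\gamma=c_{10}/4$. We claim that if $q_B(v)\ge\gamma|v|$, then $v'=J'RKBv$ satisfies
\begin{equation}\label{cone}
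q_{B'}(v')\ge\gamma|v'|,\qquad|v'|\ge2\|R\|\,|v|.
\end{equation}
For $A\in SL(2,\R)$ and unit vectors $u,u'$ we have
$$|\sin\angle(Au,Au')|=\frac{|\sin\angle(u,u')|}{|Au|\,|Au'|}.$$
So the angle between the lines of $Bv$ and $u(B)$ is $O(\gamma^{-1}\Lambda^{-2})$. The kicks of index larger than $j$ are very small compared with $c_{2j}^3$. Hence so is the angle between the lines of $KBv$ and $u_0$. By \eqref{margins}, $R$ expands $KBv$ by at least $c_{2j-1}\|R\|/4$, and it multiplies this angle by $O(c_{2j-1}^{-2})$. Therefore the angle between the lines of $v'$ and $v_0$ is less than $c_{2j}/4$. This gives the first inequality. Moreover $|v'|\ge\gamma^2\Lambda\|R\||v|/4$, which gives the second.

By (a), there are $c>0$ and $\mu>1$ such that $\|R\|\ge\max(1,c\mu^\ell)$ for every segment of length $\ell$ inside a gap. Hence $2\|R\|\ge\mu_1^{\ell+N}$ for some $\mu_1>1$, and \eqref{cone} gives uniform exponential growth between marked visits.

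A general segment containing a marked visit also has an initial and a final part. If such a part is shorter than $N+1/\delta$, it costs a bounded factor. Otherwise it gives a long passage and \eqref{margins} applies to it; for an initial part we start from its most expanded vector. A segment with no marked visit lies inside a gap. This proves (1).

\smallskip
\emph{Step 6: spreading along the tower.} Write $S=T_N\circ\dots\circ T_0$ with factors supported in $U$, as follows. Put $T_0=J_5\circ\dots\circ J_1$. On each component put $T_k=\tau^{-1}\circ K_5\circ\dots\circ K_1\circ\tau$. In type (I) the other factors are the identity. In type (II), $T_1,\dots,T_{N-1}$ are the $n_1$-th roots of the $100$ colored kicks, each repeated $n_1$ times.

Let $\varphi=f'^{\,i}\circ T_i\circ f'^{-i}$ on $f'^{\,i}(U)$ for $0\le i\le N$, and $\varphi=\id$ elsewhere. The sets $f'^{\,i}(U)$ are disjoint and their components have bounded lifts, so $\bar\rho(\Phi)=0$. For the roots we have $\|D\varphi-I\|\le9\Lambda^2\kappa_{100}/n_1+o(1)$, and for the small kicks $\|D\varphi-I\|\le\eta/2+o(1)$, as $\delta\to0$ and $f'\to f$. So $\varphi$ satisfies the required bounds.

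Finally, let $\xi=f'^{\,i}\circ T_N\circ\dots\circ T_i\circ f'^{-i}$ on $f'^{\,i}(U)$ for $1\le i\le N$, and $\xi=\id$ elsewhere. Checking on each level of the tower gives $\xi\circ f'\circ\varphi=f'\circ S\circ\xi$. This proves (2). \qed

\section{Symbolic representation of optimal chains.}\label{symbolic}

In this section $f\in\diff$ is smooth, $S$ is piecewise smooth, and $X$ is compact. We assume:
\begin{itemize}
\item[$(*)$] $g=f\circ S$ is hyperbolic on $X$, and $\Omega(\sy)\subset X$ for every system whose map is uniformly close to $g$ and whose $\eps$ is small.
\end{itemize}
We only consider maps $g'=f'\circ S$ with $f'\in\diff$ smooth and close to $f$. They all have the same pieces and the same set $\Sigma$. Let $X_{g'}$ be the union of the full $g'$-orbits contained in $X$.

Let $\cK(g')$ be the set of limits of points of $\Omega(\sy_n)$, where $\sy_n$ is a system for $f_n\circ S$, with $f_n\to f'$ in the $C^1$ topology and $\eps_n\to0$. It is a compact invariant subset of $X_{g'}$, possibly empty. Both $X_{g'}$ and $\cK(g')$ depend upper semicontinuously on $f'$. Our aim is to show that $\cK(g)$ has small entropy.

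\subsection{Hyperbolic estimates and general position.}

An $SL(2,\R)$-cocycle over a compact base with uniform exponential growth is uniformly hyperbolic \cite{Yo}. We apply this over the space of orbits in $X_g$ together with their itineraries. The shadowing lemma and the stable manifold theorem hold for sequences of local diffeomorphisms (see \cite[Sections 6.2 and 18.1]{KH}), so they apply to sequences of branches. We obtain constants $C\ge1$, $\lambda\in(0,1)$ and $r,\vartheta>0$, and a neighborhood $O$ of $X_g$, with the properties below, uniformly for $f'$ near $f$.

We first cut the pieces to diameter much smaller than $r$, adding arcs to $\Sigma$. Call a sequence $(x_k)$ in $O$ \emph{$w$-admissible} for $g'$ if $\dist(x_k,P_{w_k})\le r$ and the errors $e_k=x_{k+1}-g'_{w_k}(x_k)$ have size at most $r$.
\begin{itemize}
\item[(H1)] Two $w$-admissible sequences $x,y$ indexed by $[-n,n]$, with errors $e,e'$, satisfy
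$$|x_0-y_0|\le C\Big(\lambda^n+\sum_l\lambda^{|l|}|e_l-e'_l|\Big).$$
\item[(H2)] For a $w$-admissible sequence $x$ there is a solution of $y_{k+1}=g'_{w_k}(y_k)$ with $|y_k-x_k|\le C\sum_l\lambda^{|k-l|}|e_l|$. If $x$ and $w$ are periodic, this solution is periodic and hyperbolic.
\item[(H3)] An itinerary $w$ of an orbit in $X_{g'}$ determines its initial point $x(w)$. There are $C^1$ arcs $W^u(w)$ and $W^s(w)$ of radius $r$ centered at $x(w)$, depending continuously on $w$. They meet at an angle at least $4\vartheta$, and the tangent of each varies by less than $\vartheta/4$. The arc $W^u(w)$ is the local unstable manifold of the sequence of branches $(w_k)_{k\le0}$. It is contracted backwards at the rate $C\lambda^k$ and contains every point with that backward itinerary. The symmetric statement holds for $W^s(w)$.
\end{itemize}

For $y\in\T^2$ and $v\in\R^2$, cutting off a linear Hamiltonian gives a Hamiltonian vector field $Z_{y,v}$ which is linear in $v$, equals $v$ near $y$, and is supported in an arbitrarily small disk. It satisfies $|Z_{y,v}|\le C_0|v|$ with an absolute constant $C_0$. Let $C_1$ be an upper bound for the numbers $2C_0(1+\|Dg'_\alpha\|)$. Let $M$ be the square of the number of pieces, and put $\lambda_1=\sqrt\lambda$. Fix $L$ so large that
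\begin{equation}\label{L}
M^{6/L}\lambda\le\lambda_1,\qquad CC_1\sum_{|l|\ge L}\lambda^{|l|}\le\frac14.
\end{equation}

\begin{lema}\label{general}
After an arbitrarily small Hamiltonian perturbation of $f$, no point of $\Sigma\cap X_g$ has period at most $2L$, and no orbit in $X_g$ meets $\Sigma$ three times in $L$ consecutive iterates.
\end{lema}

\begin{proof}
Both conditions are open. We obtain the first by induction on the period $\ell$. Suppose that smaller periods have been excluded. By (H1), only finitely many points of $\Sigma\cap X_g$ have period $\ell$. For each of their $\ell$-periodic itineraries, such a point is a hyperbolic fixed point of the composition of the branches, so it has a continuation. Its orbit consists of $\ell$ distinct points, so a field $Z_{y,v}$ at one of them moves the continuation in any desired direction. A generic small perturbation therefore moves all these continuations off $\Sigma$. By compactness, no other point of period $\ell$ appears in $\Sigma\cap X_{g'}$.

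Now the first $L$ iterates of any $z\in\Sigma\cap X_g$ are distinct. By compactness there is a finite-dimensional family of perturbations, made of fields $Z_{y,v}$, with the following property. For each point near $\Sigma\cap X_g$, each choice of branches along its orbit and all $0<k<k'<L$, the pair formed by its $k$-th and $k'$-th iterates depends submersively on the parameter. The set $\Sigma$ has dimension one and $\Sigma\times\Sigma$ has codimension two. So parametric transversality gives the second condition for almost every small parameter.
\end{proof}

From now on $f$ satisfies this lemma. By compactness there are $\delta_0>0$ and a compact neighborhood $O_1$ of $X_g$, whose $\delta_0$-neighborhood lies in $O$, with the following property. For $f'$ near $f$, a pseudo-orbit of $g'$ in $O_1$ with small jumps comes $2\delta_0$-close to $\Sigma$ at most twice in $L$ consecutive steps. Consequently:
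\begin{itemize}
\item[(H4)] The sequences which stay $\delta_0$-close to such a pseudo-orbit for $n$ steps have at most $M^{n/L+1}$ itineraries altogether.
\end{itemize}

\subsection{Stable and unstable continua.}

We regard a chain for $G'$ as an orbit of the sequence of area-preserving maps $G_k=G'+x_{k+1}-G'(x_k)$. Images and preimages along the chain refer to these maps.

\begin{lema}\label{cw}
There is $C_2$ such that, along any pseudo-orbit as above, a continuum through $x_0$ whose images stay within $\delta_0$ of $x_k$ for $|k|\le n$ has diameter at most $C_2\lambda_1^n$.
\end{lema}

\begin{proof}
By (H4) and (H1), the continuum is covered by $O(M^{2n/L})$ closed sets of diameter at most $C\lambda^n$. Its diameter is at most the sum of theirs. Now use \eqref{L}.
\end{proof}

\begin{lema}\label{continua}
There is $\delta_1>0$ such that every system with $f'$ near $f$ and $\eps$ small has a number $T$ with the following property. For each optimal chain and each $T\le i\le\ell-T$ there are continua $C^u_i$ and $C^s_i$ through $x_i$, of diameter at least $\delta_1$, such that:
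\begin{itemize}
\item the preimages of $C^u_i$ stay within $\delta_0/2$ of the chain at the times in $[T,i]$, and its preimage at time $0$ lies in $H^-$;
\item the images of $C^s_i$ stay within $\delta_0/2$ of the chain at the times in $[i,\ell-T]$, and its image at time $\ell$ lies in $H^+$.
\end{itemize}
\end{lema}

\begin{proof}
Fix $n_0$ with $C_2\lambda_1^{n_0}<\delta_0/2$. By $(*)$, the set $\Omega(\sy)$ lies in the interior of $O_1$. So there is $T_0$ such that optimal chains project into $O_1$ at the times in $[T_0,\ell-T_0]$.

Let $C^u_{T_0}$ be a closed disk around $x_{T_0}$. Choose its radius, depending only on $\sy$, so that its preimage at time $0$ lies in $H^-$ and the disk and its first $n_0$ images have diameter less than $\delta_0/2$. Define $C^u_{k+1}$ as the component of $x_{k+1}$ in $G_k(C^u_k)\cap\overline B(x_{k+1},\delta_0/2)$. Say that $k$ is a \emph{contact time} if $C^u_k$ meets the boundary of its ball. If $k+1$ is not a contact time, then $C^u_{k+1}=G_k(C^u_k)$.

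Area is preserved, so by Lemma \ref{cw} the first contact occurs within a time depending only on $\sy$. By Lemma \ref{cw} again, each contact is followed by another one within $n_0$ steps. From the first contact on we therefore have $\diam C^u_k\ge\delta_1$, where $\delta_1$ depends only on $\delta_0$, $n_0$ and the bi-Lipschitz constant of the maps. The continua $C^s_i$ are constructed in the same way, with time reversed.
\end{proof}

\subsection{The entropy bound.}

Let $Y$ be the subshift formed by all the itineraries of orbits in $\cK(g)$, and let $\sigma$ be the shift.

\begin{prop}\label{entropy}
The topological entropy of $Y$ is at most $2L^{-1}\log M$.
\end{prop}

\begin{proof}
Otherwise $Y$ carries an ergodic measure $\nu$ of entropy $\mathfrak h>2L^{-1}\log M$. We write $x_k=x(\sigma^kw)$.

\smallskip
\emph{Step 1: typical orbits approach $\Sigma$ slowly.} Cut $\Sigma$ into finitely many arcs whose tangents vary by less than $\vartheta/4$. Each of them makes an angle at least $\vartheta$ with $W^u(\sigma^kw)$ or with $W^s(\sigma^kw)$. Let $E_k$ be the set of $w$ for which $x_k$ is within $\lambda_1^{|k|}$ of an arc of the first kind.

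Fix the past $(w_l)_{l\le k}$. The possible points $x_k$ lie on one unstable curve. Those with $w\in E_k$ therefore lie in boundedly many sets of diameter $O(\lambda_1^{|k|})$. There is $\beta>0$ such that, for large $|k|$, these sets keep diameter at most $\delta_0$ during $n=\lfloor\beta|k|\rfloor$ iterates. By (H4) they give $O(M^{n/L})=O(e^{\mathfrak hn/2})$ words $w_{k+1}\dots w_{k+n}$.

Let $E'_k$ be the set of $w$ for which this word has conditional probability at most $e^{-2\mathfrak hn/3}$, given the past. Then $\nu(E_k\cap E'_k)=O(e^{-\mathfrak hn/6})$, which is summable. By Birkhoff's theorem applied to the conditional information function, almost every $w$ lies in $E'_k$ for all large $|k|$. So almost every $w$ lies in only finitely many $E_k$. Arcs of the second kind are treated by conditioning on the future.

By recurrence it follows that typical orbits never meet $\Sigma$. Hence, for some $c>0$, the set
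$$Y_0=\{w\in Y:\dist(x_k,\Sigma)\ge c\lambda_1^{|k|}\text{ for all }k\in\Z\}$$
has positive measure.

\smallskip
\emph{Step 2: geometry of $Y_0$.} Take $r_1<\delta_1/2$ very small compared with $c$, $r$ and $\delta_0$. For $w\in Y_0$, the points of $W^u(w)$ within $r_1$ of $x(w)$ have backward orbits which avoid $\Sigma$ and follow $w$. So two such arcs can meet only if they have the same past. The same holds for stable arcs and futures. We also have:
\begin{itemize}
\item[(i)] Let $E\subset\overline B(x(w),r_1)$ be a continuum through $x(w)$, all of whose preimages stay $\delta_0$-close to the orbit. Then $E\subset W^u(w)$.
\end{itemize}
Indeed, the first $n$ images of $E$ also stay $\delta_0$-close to the orbit, where $n\to\infty$ as $r_1\to0$. Lemma \ref{cw} gives $\diam g^{-k}(E)\le C_2\lambda_1^{k+n}<c\lambda_1^k$. So all the points of $E$ have the backward itinerary of $w$. The symmetric statement holds for $W^s(w)$.

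Now replace $Y_0$ by its intersection with a long cylinder, keeping positive measure, so that the diameter $d$ of $x(Y_0)$ is very small compared with $r_1$. We have:
\begin{itemize}
\item[(ii)] Let $i<j$ and $\sigma^iw,\sigma^jw\in Y_0$. Lift the orbit, and let $p\in\Z^2$ satisfy $|x_j-p-x_i|\le d$. Then $p/(j-i)$ belongs to the rotation set of every map close enough to $G$.
\end{itemize}
Indeed, apply (H2) to the periodic repetition of $x_i,\dots,x_{j-1}$. At time $k$ the shadowing distance is $O(d(\lambda^{k-i}+\lambda^{j-k}))$, which is smaller than $\dist(x_k,\Sigma)$. So we obtain a true hyperbolic periodic orbit of $g$ which avoids $\Sigma$, and it persists.

Choose affine coordinates in which the unstable arcs of $Y_0$ are nearly horizontal and the stable arcs nearly vertical. Let $\xi(w)$ be the position at which $W^s(w)$ crosses a fixed horizontal line through $x(Y_0)$. Let $\zeta(w)$ be the height at which $W^u(w)$ crosses a fixed vertical line through $x(Y_0)$. Then $\zeta(w)$ determines the past of $w$ and is determined by it, and the same holds for $\xi(w)$ and the future.

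For $w,w'\in Y_0$ the arcs $W^u(w)$ and $W^s(w')$ cross at distance $O(d)$ from $x(w)$. Along $W^u(w)$, the crossing lies on the side of $x(w)$ given by the sign of $\xi(w')-\xi(w)$. Along $W^s(w')$, it lies on the side of $x(w')$ given by the sign of $\zeta(w)-\zeta(w')$.

\smallskip
\emph{Step 3: forbidden pairs.} Let $\nu_0$ be the image of $\nu|_{Y_0}$ under $(\xi,\zeta)$. Choose $w\in Y$ such that the points $(\xi_k,\zeta_k)$ given by its forward visits to $Y_0$ accumulate on the whole support of $\nu_0$.

Since $x(w)\in\cK(g)$, there are systems with $f_n\to f$ and $\eps_n\to0$, and optimal chains $x^n$ which, after reindexing, converge to a lift of the orbit of $x(w)$. Their ends may be taken as far away as we wish. Apply Lemma \ref{continua} to them.

For each visit $k\ge0$ to $Y_0$, take the component of $x^n_k$ in $C^u_k\cap\overline B(x^n_k,r_1)$. It reaches the boundary of the ball. Along a diagonal subsequence these components converge for every $k$. By (i), the limit is an arc of $W^u(\sigma^kw)$ which goes from $x_k$ to distance $r_1$ on at least one side. Record such a side as a sign $\alpha_k$. In the same way the stable continua give a side $\beta_k$ of $W^s(\sigma^kw)$.

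We claim that there are no visits $i<j$ with
\begin{equation}\label{forbidden}
\alpha_i(\xi_j-\xi_i)>0\quad\text{and}\quad\beta_j(\zeta_i-\zeta_j)>0 .
\end{equation}
For such a pair, the two limit arcs would cross transversally at a point interior to both. Then $C^u_i$ would meet $C^s_j-p$ for large $n$, with $p$ as in (ii). Follow a common point backwards from time $i$ and forwards from time $j$. This gives a chain from $H^-$ to $H^+-p$ which is shorter than $x^n$ by $j-i$ steps. By (ii), this contradicts Lemma \ref{shortcut}.

\smallskip
\emph{Step 4: conclusion.} For each of the four pairs of signs $(\alpha,\beta)$, let $Z_{\alpha\beta}$ be the set of accumulation points of $(\xi_k,\zeta_k)$ along the visits with $(\alpha_k,\beta_k)=(\alpha,\beta)$. These four closed sets cover the support of $\nu_0$. Any two points of $Z_{\alpha\beta}$ are approached at arbitrarily late times, in either order. By \eqref{forbidden}, the set $Z_{\alpha\beta}$ therefore has no chord of positive slope, or no chord of negative slope.

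Consider the horizontal lines which meet $Z_{\alpha\beta}$ in two points or more. They determine pairwise disjoint open intervals of the $\xi$-axis, so there are countably many of them. Each corresponds to a single past and has measure zero. On the rest of $Z_{\alpha\beta}$ the past determines the whole sequence. Since $\mathfrak h>0$, the conditional measures given the past have no atoms, so this part also has measure zero. Thus $\nu_0=0$, a contradiction.
\end{proof}

\section{Density of the set $\mathcal D$.}\label{theset}

We keep the assumptions and the notation of the last section.

\begin{prop}\label{off}
There are arbitrarily small Hamiltonian perturbations $f'$ of $f$ such that $\cK(f'\circ S)\cap\Sigma=\emptyset$.
\end{prop}

\begin{proof}
Let $z\in\cK(g)\cap\Sigma$. By Lemma \ref{general}, the points $g^k(z)$ with $|k|\le L$ are distinct. Take fields $Z_{z,v}$ and $Z_{g(z),v'}$ with disjoint supports which avoid all the other points of this list. Take also a small closed disk $B(z)$ around $z$. Finitely many of these disks cover a neighborhood of $\cK(g)\cap\Sigma$. Let the parameter $t$ collect the corresponding pairs $(v,v')$. Let $\phi_t$ be the time-one map of the sum of the fields, and put $g_t=\phi_t\circ g$. We restrict $t$ to a small closed ball.

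By Proposition \ref{entropy}, there is $m$ such that $Y$ has at most $M^{3m/L}$ words of length $m$. By upper semicontinuity, if the ball is small then the disks cover $\cK(g_t)\cap\Sigma$, and every word of length $m$ in an itinerary of $\cK(g_t)$ occurs in $Y$. So the itineraries of all the sets $\cK(g_t)$ together contain $O(M^{6n/L})$ words $w=(w_{-n},\dots,w_n)$.

Fix such a word and one of the disks $B(z)$. Let $\mathcal T$ be the set of $t$ for which $g_t$ has an orbit segment in $O_1$ with itinerary $w$ and with $x_0\in\Sigma\cap B(z)$. We show that $\mathcal T$ has measure $O(\lambda^n)$. Since $B(z)$ is small, we may assume that $z\in P_{w_0}$.

Consider the plane of parameters whose entry at $z$ is $(v,-Dg_{w_0}(z)v)$, with $v\in\R^2$, and whose other entries vanish. Let $t,t'\in\mathcal T$ differ by the element of this plane given by $v$, and let $x$ and $y$ be the corresponding orbit segments. Replace $y_0$ by $y_0-v$. The new sequence is $w$-admissible for $g_t$. All its errors are at most $C_1|v|$. For $|l|<L$ they are an arbitrarily small multiple of $|v|$, provided the disks and then the parameter ball are small. Indeed, at $l=-1$ and $l=0$ the first order terms cancel, and at the other times the two fields vanish. By (H1) and \eqref{L},
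$$|y_0-v-x_0|\le C\lambda^n+|v|/2,\qquad\text{so}\qquad|v|\le2|y_0-x_0|+2C\lambda^n.$$
The set $\Sigma$ is covered by $O(\lambda^{-n})$ sets of diameter $\lambda^n$. So on each translate of the plane, $\mathcal T$ is covered by $O(\lambda^{-n})$ sets of diameter $O(\lambda^n)$. By Fubini's theorem, $\mathcal T$ has measure $O(\lambda^n)$.

Summing over the words and the disks, the parameters with $\cK(g_t)\cap\Sigma\ne\emptyset$ have measure $O(M^{6n/L}\lambda^n)=O(\lambda_1^n)$ for every $n$. So they have measure zero.
\end{proof}

\begin{prop}\label{locked}
If $\cK(g')\cap\Sigma=\emptyset$, then $g'$ is locked.
\end{prop}

\begin{proof}
Otherwise there is a system $\sy=(G',\eps,\theta,a)$ for every $\eps>0$. For small $\eps$, the set $\Omega(\sy)$ lies in the interior of $O_1$, and its distance to $\Sigma$ is bounded below independently of $\eps$. Take a long optimal chain and remove a bounded number of steps at each end. By (H2), the rest is shadowed within $O(\eps)$ by a solution of $y_{k+1}=g'_{w_k}(y_k)$. This solution stays in the same pieces as the chain, so it is a true orbit of $g'$. The score of the chain is non-negative, so this orbit advances by at least $a\ell-O(1)$ in the direction $\theta$. Letting $\ell\to\infty$ gives $h(G',\theta)\ge a$, a contradiction.
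\end{proof}

\begin{teo}\label{main}
The set $\mathcal D$ is open and dense in $\diff$, and the rotation set of each of its elements is a stable rational polygon with non-empty interior. Moreover, every $f_0\in\diff$ is a $C^1$-limit of smooth elements of $\mathcal D$ with the same mean rotation vector.
\end{teo}

\begin{proof}
By Section \ref{chains}, only the last statement remains to be proved. Fix a small $\eta>0$ and take $n=n(\eta)$ from Theorem \ref{hyp}. By Lemma \ref{prepare}, there is a smooth $f$ within $\eta$ of $f_0$ whose points of period at most $n$ are finite in number and hyperbolic or shielded. Let $X$ be the complement of small invariant open neighborhoods of the non-hyperbolic ones. By Proposition \ref{elliptic}, $\Omega(\sy)\subset X$ for every system whose map is uniformly close to $f$ and whose $\eps$ is small.

Theorem \ref{hyp} gives $S$, so close to the identity that $(*)$ holds. Lemma \ref{general} and Propositions \ref{off} and \ref{locked} give a smooth $f'$, arbitrarily close to $f$, such that $f'\circ S$ is locked. The conjugate map $f'\circ\varphi$ of Theorem \ref{hyp}(2) is then locked too. Lemma \ref{smoothing} gives a smooth map $f'\circ\psi\in\mathcal D$ with $\|\Psi-\id\|_{C^1}=O(\eta)$.

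None of these steps changes the mean rotation vector, and $f'\circ\psi\to f_0$ in the $C^1$ topology as $\eta\to0$.
\end{proof}

\begin{obs}\label{kam}
The last statement fails in the $C^r$ topology for large $r$. By Moser's twist theorem, every Hamiltonian diffeomorphism which is $C^r$-close to $(x,y)\mapsto(x+\sin2\pi y,\,y)$ has an essential invariant circle. Its rotation set lies in a line, so it is not stable.
\end{obs}

This example does not exclude degenerate polygons, and it does not survive a change of the mean rotation vector. Our kicks have fixed slopes at arbitrarily small scales, so they are not small in any topology finer than $C^1$ in the scale $C^r$. We end with the following question.

\smallskip
For $r>1$, is the rotation set a rational polygon on a $C^r$-open and dense set of area-preserving diffeomorphisms homotopic to the identity?

\end{document}
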